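\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Stein Factors for Multivariate\\ Strongly Log-concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the worst-case second- and third-order Stein factors of strongly log-concave distributions in every dimension $d\ge2$. The result covers all values, finite or infinite, of the smoothness constants of the log density and of the test function. In particular, a bound $L_4$ on the fourth derivative of the log density suffices by itself, and the factors then grow like $L_4^{1/4}$ and $L_4^{1/2}$. Strong log-concavity alone gives no second-order factor. As a consequence, the Stein discrepancy controls the Wasserstein distance with no dependence on the dimension and with one logarithmic loss, which cannot be removed. The upper bounds come from an energy estimate for the Langevin flow. The lower bounds come from targets in which one coordinate acts as a clock.
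\end{abstract}

\section{Introduction}

Stein's method \cite{Stein} estimates the error $\E_Q[h(X)]-\E_P[h(Z)]$ incurred when a target distribution $P$ is replaced by an approximation $Q$. For a target with density $p$ on $\R^d$, the generator approach of Barbour \cite{Barbour} and G\"otze \cite{Gotze} has three stages.
\begin{enumerate}
\item Take the generator of the overdamped Langevin diffusion that preserves $P$,
\begin{equation}\label{gen}
\A u=\tfrac12\Delta u+\tfrac12\ip{\nabla\log p}{\nabla u}.
\end{equation}
\item For each test function $h$, solve the \emph{Stein equation}
\begin{equation}\label{stein}
\A u_h=h-\E_P[h(Z)],
\end{equation}
and bound the derivatives of $u_h$ uniformly. Such bounds are called \emph{Stein factors}.
\item Estimate the \emph{Stein discrepancy} $\sup_u|\E_Q[(\A u)(X)]|$, taken over the functions $u$ that obey those bounds.
\end{enumerate}

This paper concerns the second stage. Write $M_j(f)$ for the Lipschitz constant of $\nabla^{j-1}f$. Mackey and Gorham \cite{MG} treated $k$-strongly concave $\log p\in C^4$ with $M_3(\log p)\le L_3$ and $M_4(\log p)\le L_4$. For Lipschitz $h\in C^3$ they proved $M_1(u_h)\le\frac2kM_1(h)$ and
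\begin{equation}\label{MG}
\begin{aligned}
M_2(u_h)&\le\tfrac{2L_3}{k^2}M_1(h)+\tfrac1kM_2(h),\\
M_3(u_h)&\le\big(\tfrac{6L_3^2}{k^3}+\tfrac{L_4}{k^2}\big)M_1(h)+\tfrac{3L_3}{k^2}M_2(h)+\tfrac2{3k}M_3(h).
\end{aligned}
\end{equation}
Later work reduced the smoothness required of $h$. Gorham, Duncan, Vollmer and Mackey \cite{GDVM} bounded $M_2(u_h)$ and the H\"older constants of $\nabla^2u_h$ by multiples of $M_1(h)$ for all fast-coupling diffusions. Their explicit second-order constant is exponential in $M_2(\log p)$ and linear in $L_3$. Fang, Shao and Xu \cite{FSX} obtained a dimension-free Hessian bound and a log-Lipschitz modulus for $\nabla^2u_h$ without using $L_4$, with unspecified constants. Related Hessian estimates for the Langevin semigroup appear in \cite{FMS,CE}. They are linear in $L_3$ or, in the work of Conforti and Eichinger \cite{CE}, linear in $M_2(\log p)$ with no condition on third derivatives. For Gaussian targets, the gain of one derivative over $h$ is well known \cite{CM,Gaunt}, as is the logarithmic failure to gain two when $d\ge2$ \cite{Raic,GMS}. We know of no earlier lower bound on how multivariate Stein factors must depend on the smoothness of $\log p$.

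Theorem~\ref{upper} gives explicit, dimension-free Stein factors that lower the powers in \eqref{MG} and need only one smoothness constant of $\log p$. Theorem~\ref{lower} shows that they are optimal, up to a universal constant, in all parameters simultaneously. Section~\ref{sec:beyond} carries the upper bounds over to fast-coupling targets that are not log-concave.

\medskip\noindent\textbf{Notation and terminology}\quad
We write $|\cdot|$ for the Euclidean norm and measure tensors in the associated operator norm. The supremum of the norm of a field $F$ is $M_0(F)$, and $M_j(f)=\infty$ if $f\notin C^{j-1}$. For continuous $f$, $M_j(f)$ is the supremum of the $j$th mixed difference quotients of $f$. Hence $M_j$ is lower semicontinuous under pointwise convergence to a continuous limit, does not increase under mollification, and satisfies Minkowski's integral inequality. We also use Landau's inequality $M_2(f)^2\le2M_1(f)M_3(f)$. We set $\log_+=\max(\log,0)$, and $c,C$ denote positive universal constants.

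\section{Optimal Stein factors for strongly log-concave distributions}

Fix $k>0$, $L_2\in(k,\infty]$ and $L_3,L_4\in(0,\infty]$, with at least one $L_j$ finite. Call a positive density $p$ on $\R^d$ \emph{admissible} if $\log p(x)+k|x|^2/2$ is concave and $M_j(\log p)\le L_j$ for $j=2,3,4$. Our bounds involve the quantities
\begin{align*}
\Lambda&=\max\Big(k,\ \min\big(L_2-k,\ L_3^{2/3},\ L_4^{1/2}\big)\Big),\\
\Theta&=\min\bigg(\frac{\sqrt\Lambda}{k},\ \frac{L_2-k}{k^{3/2}},\ \frac{L_3}{k^2},\ \frac{\sqrt{L_4\min(k,L_2-k)}}{k^2}\bigg),\\
\Gamma(a_1,a_2,a_3)&=\int_0^{1/\Lambda}\min\Big(\frac{a_1}{t},\ \frac{a_2}{\sqrt t},\ a_3\Big)\,dt.
\end{align*}
The last has a closed form up to a factor of two. Put $\mu=\min(a_2/\sqrt\Lambda,a_3/\Lambda)$. On the range of integration $\mu\Lambda\le\min(a_2/\sqrt t,a_3)\le\mu\sqrt{\Lambda/t}$, so for finite $\mu$,
\begin{equation}\label{closed}
1\le\frac{\Gamma(a_1,a_2,a_3)}{\min(a_1,\mu)\,\big(1+\log_+(\mu/a_1)\big)}\le2.
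\end{equation}

\begin{theorem}[Stein factors]\label{upper}
Let $p$ be admissible, and let $(Z_{t,x})_{t\ge0}$ be the diffusion with generator \eqref{gen} started at $x$. For every nonconstant Lipschitz $h$, the function
\[
u_h(x)=\int_0^\infty\big(\E_P[h(Z)]-\E[h(Z_{t,x})]\big)\,dt
\]
lies in $C^2(\R^d)$, solves \eqref{stein}, and satisfies $M_1(u_h)\le\frac2kM_1(h)$ and
\begin{align}
M_2(u_h)&\le4\min\Big(\frac{M_1(h)}{\sqrt k},\frac{M_2(h)}k\Big)+10\,\Theta\,M_1(h),\label{M2}\\
M_3(u_h)&\le50\,\Gamma\big(M_1(h),M_2(h),M_3(h)\big)+\frac{240}k\,\Gamma(L_2-k,L_3,L_4)\,M_1(h).\label{M3}
\end{align}
\end{theorem}

The first-order bound is that of \cite{MG}, and it is attained by a Gaussian target and a linear $h$. The other two bounds are attained up to a constant.

\begin{theorem}[Matching lower bounds]\label{lower}
Let $d\ge2$, $m_1\in(0,\infty)$ and $m_2,m_3\in(0,\infty]$, with $m_2^2\le2m_1m_3$. Let $\Phi_j$ be the supremum of $M_j(u_h)$ over all admissible $p\in C^\infty(\R^d)$ and all $h\in C^\infty(\R^d)$ with $M_i(h)\le m_i$ for $i=1,2,3$. Then
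\[
\Phi_2\ge c\Big(\min\Big(\frac{m_1}{\sqrt k},\frac{m_2}k\Big)+\Theta\,m_1\Big),\qquad
\Phi_3\ge c\Big(\Gamma(m_1,m_2,m_3)+\frac{m_1}k\,\Gamma(L_2-k,L_3,L_4)\Big).
\]
\end{theorem}

By Landau's inequality, the condition $m_2^2\le2m_1m_3$ loses no generality. When only one $L_j$ is finite, the target-dependent coefficients are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{finite constant}&\Theta&\Gamma(L_2-k,L_3,L_4)/k\\\hline
L_2&\min\big((L_2-k)/k^{3/2},\ (L_2-k)^{1/2}/k\big)&\infty\\
L_3&\min\big(L_3/k^2,\ L_3^{1/3}/k\big)&2\min\big(L_3/k^{3/2},\ L_3^{2/3}/k\big)\\
L_4&\min\big(L_4^{1/2}/k^{3/2},\ L_4^{1/4}/k\big)&\min\big(L_4/k^2,\ L_4^{1/2}/k\big)
\end{array}
\]
Thus the growth rates $L_3$ and $L_3^2+L_4$ in \eqref{MG} become $\min(L_3^{1/3},L_4^{1/4})$ and $\min(L_3^{2/3},L_4^{1/2})$. Moreover, the third-order factor needs only one of $L_3,L_4$ and only one of $M_2(h),M_3(h)$ to be finite. Letting every $L_j$ tend to infinity in Theorem~\ref{lower} shows that, for $d\ge2$, strong log-concavity alone yields no bound on $M_2(u_h)$, even for linear $h$.

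\begin{remark}
By It\^o's formula, any Lipschitz $C^2$ solution of \eqref{stein} differs from $u_h$ by a constant, so Theorem~\ref{lower} cannot be avoided by choosing another solution. The numerical constants in Theorem~\ref{upper} are not optimized, and \eqref{MG} can be smaller by a bounded factor when $p$ is nearly Gaussian.
\end{remark}

We next compare the Stein discrepancy with the Wasserstein distance $d_{\mathcal W}(Q,P)=\sup_{M_1(h)\le1}|\E_Q[h(X)]-\E_P[h(Z)]|$. The comparison in \cite{MG} involves the cube root of $d$ times the discrepancy. The one in \cite[Thm.~7]{GDVM} is linear up to a logarithm but has a prefactor that grows as a power of $d$. For $Q$ that integrates $|\nabla\log p|$, define
\[
\cS(Q)=\sup\big\{|\E_Q[(\A u)(X)]|:\ u\in C^2,\ M_j(u)\le\Lambda^{(j-1)/2}/k\text{ for }j=1,2,3\big\}.
\]

\begin{corollary}[Dimension-free Wasserstein bound]\label{wass}
Take $L_2=\infty$, and let $p$ be admissible. Then
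\[
d_{\mathcal W}(Q,P)\le600\,\cS(Q)\Big(1+\log_+\frac1{\sqrt\Lambda\,\cS(Q)}\Big).
\]
Conversely, for the standard normal $P$ on $\R^2$ and $k=\Lambda=1$, there are $Q$ with arbitrarily small $\cS(Q)>0$ and $d_{\mathcal W}(Q,P)\ge c\,\cS(Q)\log(1/\cS(Q))$.
\end{corollary}

\begin{proof}
Both measures have finite means, so it suffices to test with bounded $h$ satisfying $M_1(h)\le1$. The regularization of Lasry and Lions \cite{LL},
\[
h_\eps(x)=\sup_z\inf_y\Big(h(y)+\frac{|z-y|^2}{4\eps}-\frac{|x-z|^2}{2\eps}\Big),
\]
satisfies $h-\eps\le h_\eps\le h$, $M_1(h_\eps)\le1$ and $M_2(h_\eps)\le1/\eps$. Put $\lambda=\log_+(1/(\eps\sqrt\Lambda))$. By \eqref{closed}, $\Gamma(1,1/\eps,\infty)\le2+2\lambda$ and $\Gamma(\infty,L_3,L_4)\le2\Lambda$. Theorem~\ref{upper} therefore places $u_{h_\eps}/(580+100\lambda)$ in the set that defines $\cS$, and so
\[
d_{\mathcal W}(Q,P)\le\eps+(580+100\lambda)\,\cS(Q).
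\]
Take $\eps=\cS(Q)$, or let $\eps\to0$ if $\cS(Q)=0$. The converse is proved in Section~\ref{sec:gauss}.
\end{proof}

The upper bound also holds for the first-order discrepancy of \cite{GM} with the corresponding weights, since that supremum runs over a larger class of vector fields. We do not claim that the logarithm is necessary there.

\subsection{Example application to Bayesian logistic regression}

Consider a logistic regression posterior with a standard normal prior and $n\ge8$ observations whose covariates have unit length. The computation in \cite[Sec.~2.1]{MG} gives $k=1$, $L_3=n/(6\sqrt3)$ and $L_4=n/8$. For test functions with $M_1(h),M_2(h),M_3(h)\le1$, the second- and third-order factors in \eqref{MG} exceed $n/(3\sqrt3)$ and $n^2/18$. Theorem~\ref{upper}, applied with $L_4$ alone, gives
\[
M_2(u_h)\le4+10\,(n/8)^{1/4},\qquad M_3(u_h)\le50\,(8/n)^{1/2}+240\,(n/8)^{1/2}.
\]
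At $n=10^4$ the two factors drop from about $1900$ and $5.6\times10^6$ to about $64$ and $8500$.

\section{Proof of Theorem~\ref{upper}}\label{sec:upper}

Rescaling space by $\sqrt k$ turns $(k,L_j,M_j(h),M_j(u_h))$ into $(1,k^{-j/2}L_j,k^{-j/2}M_j(h),k^{1-j/2}M_j(u_h))$ and leaves both theorems invariant. We therefore assume $k=1$ from now on. Put $V=-\log p$, $\ell_2=L_2-1$, $\ell_3=L_3$, $\ell_4=L_4$, and
\[
T=1/\Lambda,\qquad a(t)=\min(\ell_2,\ \ell_3\sqrt t,\ \ell_4t),\qquad a=a(T),\qquad \gamma=\Gamma(\ell_2,\ell_3,\ell_4)=\int_0^T\frac{a(t)}t\,dt.
\]
The definition of $\Lambda$ and the fact that $a(t)/t$ is nonincreasing give
\begin{equation}\label{aT}
T\le1,\qquad aT\le1\ \text{ with equality if }T<1,\qquad a\le\gamma.
\end{equation}

\subsection{Properties of the Langevin flow}

It is convenient to run the diffusion at double speed:
\[
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x.
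\]
Its generator is $\cL=2\A$, and its semigroup is $P_tf(x)=\E[f(X_t)]$. The following facts are standard (see \cite{BGL,MG}). The process does not explode, and all moments of $\sup_{s\le t}|X_s|$ grow polynomially in $x$. The semigroup is symmetric in $L^2(P)$. Two solutions driven by the same $W$ approach each other at rate $e^{-t}$, so that
\begin{equation}\label{contract}
M_1(P_tf)\le e^{-t}M_1(f).
\end{equation}

Call a function or tensor field \emph{tame} if it is $C^\infty$ and its derivatives of every order $j\ge0$ grow at most polynomially. It suffices to prove Lemmas~\ref{second} and~\ref{third} below for tame $V$ and $f$. Indeed, mollifying with a compactly supported kernel produces tame $V^\eps$ and $f^\eps$ with the same bounds. Convexity of $V^\eps$ gives
\[
|X^\eps_t-X_t|\le\int_0^t|\nabla V^\eps-\nabla V|(X_s)\,ds.
\]
Hence $P^\eps_tf^\eps\to P_tf$ pointwise, and the estimates pass to the limit by lower semicontinuity.

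So suppose that $V$ is tame, and write $\nabla^2V=I+B$, where $0\preceq B\preceq\ell_2I$. The process $X_t-\sqrt2W_t$ solves an ordinary differential equation, so $X_t$ is smooth in $x$. Denote its first three derivatives by $J_t[v]$, $J_t[v,v']$ and $J_t[v,v',v'']$. Each solves an equation
\begin{equation}\label{linear}
\dot\xi_t=-\big(I+B(X_t)\big)\xi_t-g_t.
\end{equation}
For the first derivative, $\xi_0=v$ and $g=0$. For the second, $\xi_0=0$ and $g=\nabla^3V(X)[J[v],J[v']]$. For the third, $\xi_0=0$, and $g$ is the sum of $\nabla^4V(X)[J[v],J[v'],J[v'']]$ and the three terms of the form $\nabla^3V(X)[J[v,v'],J[v'']]$.

Likewise, derivatives of every order are bounded by polynomials in $\sup_{s\le t}|X_s|$. We may therefore differentiate under expectations. The expectations below are tame in $x$, locally uniformly in $t$, and are $C^1$ in $t$ by It\^o's formula.

\subsection{An energy estimate for the flow}

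The next lemma explains why $L_4$ alone is enough. Where the third derivative of a convex function is large, the Hessian must be large too, and the resulting contraction compensates. Its first inequality is a polarized form of Glaeser's inequality \cite{Glaeser}. Write $|v|_B^2=\ip v{Bv}$.

\begin{lemma}[Flow derivative bounds]\label{flow}
If $\ell_4<\infty$, then at every point and for all $v,w\in\R^d$,
\begin{equation}\label{glaeser}
|\nabla^3V[v,w]|^2\le\ell_4\big(|v|_B^2|w|^2+|v|^2|w|_B^2\big).
\end{equation}
In all cases $M_3(V)\le\ell_*:=\min(\ell_3,\sqrt{2\ell_2\ell_4})$, and for unit vectors $v,v',v''$,
\[
|J_t[v]|\le e^{-t},\qquad|J_t[v,v']|\le\rho(t):=\min(\ell_*t,\sqrt{\ell_4t}),\qquad|J_t[v,v',v'']|\le4\ell_4t.
\]
\end{lemma}

\begin{proof}
Suppose that $\ell_4<\infty$. For a unit vector $z$ and all $r\in\R$,
\[
0\le\ip v{B(x+rz)v}\le|v|_B^2+r\nabla^3V[v,v,z]+\tfrac12\ell_4|v|^2r^2.
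\]
Hence $|\nabla^3V[v,v,z]|\le\sqrt{2\ell_4}\,|v|_B|v|$. For unit $v$ and $w$, polarization and the Cauchy--Schwarz inequality give
\[
4|\nabla^3V[v,w,z]|\le\sqrt{2\ell_4}\sum_\pm|v\pm w|_B|v\pm w|\le4\sqrt{\ell_4}\,\big(|v|_B^2+|w|_B^2\big)^{1/2}.
\]
This is \eqref{glaeser}, by homogeneity, and it implies the bound on $M_3(V)$. The estimates $|J_t[v]|\le e^{-t}$ and $|J_t[v,v']|\le\ell_*t$ follow directly from \eqref{linear}, whether or not $\ell_4$ is finite.

For a path $\xi$, set
\[
e_s=|\xi_s|^2+2\int_0^s|\xi_r|_{B(X_r)}^2\,dr,\qquad N(\xi)=\sup_{s\le t}\sqrt{e_s}.
\]
If $\xi$ solves \eqref{linear}, then $\dot e_s\le2|g_s|\sqrt{e_s}$, and so
\begin{equation}\label{energy}
N(\xi)\le|\xi_0|+\int_0^t|g_s|\,ds.
\end{equation}
For any two paths, \eqref{glaeser} and the Cauchy--Schwarz inequality in time give
\[
\int_0^t|\nabla^3V(X_s)[\xi_s,\eta_s]|\,ds\le\sqrt{\ell_4t}\,N(\xi)N(\eta).
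\]
Applying \eqref{energy} to the three derivatives in turn yields $N(J[v])\le1$, then $N(J[v,v'])\le\sqrt{\ell_4t}$, and then $N(J[v,v',v''])\le3\ell_4t+\ell_4t$.
\end{proof}

\subsection{Smoothing bounds for the semigroup}

For a tame field $F$ of $n$-linear forms, define
\[
\Pi_tF(x)[v_1,\dots,v_n]=\E\big[F(X_t)[J_t[v_1],\dots,J_t[v_n]]\big].
\]
Thus $\Pi_t=P_t$ when $n=0$, and $\Pi_t\nabla f=\nabla P_tf$. The proof of the next lemma is the martingale argument behind the Bismut--Elworthy--Li formula \cite{EL}.

\begin{lemma}[Tensor gradient bound]\label{tensor}
For $t>0$, with the last term absent when $n=0$,
\[
M_1(\Pi_tF)\le\min\Big(e^{-(n+1)t}M_1(F),\ \frac{M_0(F)}{\sqrt{2t}}\Big)+n\rho(t)M_0(F).
\]
\end{lemma}

\begin{proof}
Fix unit vectors $v_0,\dots,v_n$. By the Markov property,
\[
\mathcal M_s=(\Pi_{t-s}F)(X_s)[J_s[v_1],\dots,J_s[v_n]],\qquad0\le s\le t,
\]
is a martingale. Let $D_s$ be the gradient of $y\mapsto(\Pi_{t-s}F)(y)[J_s[v_1],\dots,J_s[v_n]]$ at $y=X_s$. Differentiate the identity $\mathcal M_0=\E[\mathcal M_s]$ with respect to $x$ in the direction $v_0$. Since $M_0(\Pi_{t-s}F)\le M_0(F)$, Lemma~\ref{flow} gives, for every $s\in[0,t]$,
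\[
|\partial_{v_0}\Pi_tF(x)[v_1,\dots,v_n]|\le e^{-s}\,\E|D_s|+n\rho(t)M_0(F).
\]
Taking $s=t$ proves the first bound. For the second, It\^o's formula gives $d\mathcal M_s=\sqrt2\ip{D_s}{dW_s}$, so $2\int_0^t\E|D_s|^2\,ds\le M_0(F)^2$. Now average over $s\in[0,t]$.
\end{proof}

When only $\ell_2$ is useful we need a different representation. Differentiating $\partial_tP_tf=\cL P_tf$ in a unit direction $v$ and applying Duhamel's principle gives
\begin{equation}\label{duhamel}
\partial_vP_tf=e^{-t}P_t\partial_vf-\int_0^te^{-s}P_sg_s\,ds,\qquad g_s=\ip{Bv}{\nabla P_{t-s}f}.
\end{equation}
Here $M_0(g_s)\le\ell_2M_1(f)$.

\begin{lemma}[Second-order smoothing]\label{second}
Let $\sigma(t)=\min(\rho(t),\ell_2\sqrt{2t})$. For Lipschitz $f$ and $t>0$,
\begin{equation}\label{S2}
M_2(P_tf)\le\min\Big(e^{-2t}M_2(f),\ \frac{M_1(f)}{\sqrt{2t}}\Big)+\sigma(t)M_1(f).
\end{equation}
If $t\le T$, then $\sigma(t)\le\sqrt{2a}\le\sqrt{2/T}$, and
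\begin{equation}\label{S2'}
M_2(P_tf)\le\min\Big(\frac{3M_1(f)}{\sqrt{2t}},\ \frac{3M_0(f)}t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{tensor} with $F=\nabla f$ gives \eqref{S2} with $\rho(t)$ in place of $\sigma(t)$. The same lemma with $n=0$, applied to each term of \eqref{duhamel}, gives it with $\int_0^t\ell_2(2s)^{-1/2}ds=\ell_2\sqrt{2t}$.

According as $a$ equals $\ell_2$, $\ell_3\sqrt T$ or $\ell_4T$, we have $\sigma(T)\le a\sqrt{2T}$, $\rho(T)\le a\sqrt T$ or $\rho(T)\le\sqrt a$. Since $aT\le1$, this proves $\sigma(t)\le\sqrt{2a}$ and hence the first bound in \eqref{S2'}. For the second, write $P_t=P_{t/2}P_{t/2}$ and use $M_1(P_{t/2}f)\le M_0(f)/\sqrt t$.
\end{proof}

\begin{lemma}[Third-order smoothing]\label{third}
Suppose that $\gamma<\infty$. For Lipschitz $f$ and $0<t\le T$,
\begin{align}
M_3(P_tf)&\le4M_2(f)/\sqrt t+24\gamma M_1(f),\label{S3a}\\
M_3(P_tf)&\le17M_1(f)/t+24\gamma M_1(f),\label{S3b}\\
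M_3(P_tf)&\le\big(e^{-3t}+\tfrac14\big)M_3(f)+42\gamma M_1(f).\label{S3c}
\end{align}
\end{lemma}

\begin{proof}
We will show that
\begin{equation}\label{S3}
M_3(P_tf)\le\min\Big(e^{-3t}M_3(f),\ \frac{M_2(f)}{\sqrt{2t}}\Big)+3\sqrt a\,M_2(f)+24\gamma M_1(f).
\end{equation}
This gives \eqref{S3a}, because $a\le1/t$. Applying \eqref{S3a} at time $t/2$ to $P_{t/2}f$ and using \eqref{S2'} gives \eqref{S3b}. Finally, Landau's inequality shows that $3\sqrt a\,M_2(f)\le\frac14M_3(f)+18aM_1(f)$, which gives \eqref{S3c} since $a\le\gamma$.

The chain rule gives $\nabla^2P_tf=\Pi_t\nabla^2f+R_t$, where $R_t[v,v']=\E\ip{\nabla f(X_t)}{J_t[v,v']}$. If $a=\ell_4T$ or $a=\ell_3\sqrt T$, then $\rho(T)\le\sqrt a$. Lemma~\ref{tensor} then bounds $M_1(\Pi_t\nabla^2f)$ by the minimum in \eqref{S3} plus $2\sqrt a\,M_2(f)$. In these two cases it remains to estimate $M_1(R_t)$.

\emph{Case $a=\ell_4T$.} Differentiating $R_t$ and using Lemma~\ref{flow} gives $M_1(R_t)\le\sqrt a\,M_2(f)+4aM_1(f)$.

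\emph{Case $a=\ell_3\sqrt T$.} Solving \eqref{linear} by variation of constants and conditioning at time $s$ gives
\[
R_t=-\int_0^t\Pi_s\big(\nabla^3V[\nabla P_{t-s}f]\big)\,ds.
\]
The field in parentheses is bounded by $\ell_3M_1(f)$. Since $\rho(T)\le T^{-1/2}$, Lemma~\ref{tensor} yields
\[
M_1(R_t)\le\ell_3M_1(f)\int_0^T\Big(\frac1{\sqrt{2s}}+\frac2{\sqrt T}\Big)ds\le4aM_1(f).
\]

\emph{Case $a=\ell_2$.} We bound $M_2$ of the right side of \eqref{duhamel}. By \eqref{S2}, its first term contributes at most the minimum in \eqref{S3} plus $\sqrt{2a}\,M_2(f)$. By the product rule and \eqref{S2'},
\[
M_1(g_s)\le\Big(\ell_*+\frac{3\ell_2}{\sqrt{2(t-s)}}\Big)M_1(f).
\]
Applying \eqref{S2'} to $g_s$ now gives
\[
M_2(P_sg_s)\le\bigg(3\min\Big(\frac{\ell_2}s,\frac{\ell_3}{\sqrt s},\sqrt{\frac{\ell_2\ell_4}s}\Big)+\frac{9\ell_2}{2\sqrt{s(t-s)}}\bigg)M_1(f).
\]
For $s\ge\ell_2/\ell_4$ the minimum is at most $a(s)/s$, and its integral over $(0,\ell_2/\ell_4)$ is at most $2\ell_2$. Since $\ell_2=a\le\gamma$,
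\[
\int_0^tM_2(P_sg_s)\,ds\le\big(3\gamma+6\ell_2+\tfrac92\pi\ell_2\big)M_1(f)\le24\gamma M_1(f).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}

Now let $p$ be any admissible density, and write $m_j=M_j(h)$ and $\bar h=\E_P[h(Z)]$. As in \cite{MG}, stationarity and \eqref{contract} give $|P_th(x)-\bar h|\le e^{-t}m_1\E_P|x-Z|$. Hence $u_h=2\int_0^\infty(\bar h-P_th)\,dt$ is well defined, and
\[
M_j(u_h)\le2I_j,\qquad\text{where}\quad I_j=\int_0^\infty M_j(P_th)\,dt.
\]
By \eqref{contract}, $I_1\le m_1$. Following \cite{GDVM}, we treat short and long times separately. For every $\tau>0$,
\begin{equation}\label{split}
I_j=\int_0^\tau M_j(P_th)\,dt+\int_0^\infty M_j(P_\tau P_th)\,dt.
\end{equation}

\paragraph{The second-order factor}
Take $\tau=T$ in \eqref{split}. Lemma~\ref{second} gives
\[
I_2\le\Big(2\sqrt{2T}+\frac3{\sqrt{2T}}\Big)m_1\le5\sqrt\Lambda\,m_1.
\]
In particular, $I_2$ is finite. Now take $\tau=1$, and bound the second integral using the term $e^{-2t}M_2(f)$ in \eqref{S2}. This gives
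\[
I_2\le\sqrt2\min(m_1,m_2)+2\sigma(1)m_1+e^{-2}I_2,
\]
where $\sigma(1)\le\sqrt2\min(\ell_2,\ell_3,\sqrt{\ell_4},\sqrt{\ell_2\ell_4})$. Together, these two bounds on $I_2$ prove \eqref{M2}.

\paragraph{The third-order factor}
We may assume that $\gamma$ and $\Gamma_h=\Gamma(m_1,m_2,m_3)$ are finite. For $t\le T$, Lemma~\ref{third} gives
\[
M_3(P_th)\le17\min\big(m_1/t,\ m_2/\sqrt t,\ m_3\big)+42\gamma m_1.
\]
With $\tau=T$, the first integral in \eqref{split} is thus at most $17\Gamma_h+42\gamma m_1$. By \eqref{S3b}, the second is at most $(17/T+24\gamma)m_1$, so $I_3$ is finite.

If $T<1$, then $1/T=a\le\gamma$ by \eqref{aT}, and $I_3\le17\Gamma_h+83\gamma m_1$. If $T=1$, we bound the second integral by \eqref{S3c} instead. Since $e^{-3}+\frac14\le0.3$,
\[
I_3\le17\Gamma_h+84\gamma m_1+0.3\,I_3.
\]
In both cases $2I_3\le50\Gamma_h+240\gamma m_1$, which is \eqref{M3}.

\paragraph{The Stein equation}
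Fubini's theorem gives $P_tu_h-u_h=2\int_0^t(P_sh-\bar h)\,ds$. Pair this identity in $L^2(P)$ with $\varphi\in C_c^\infty$, move $P_t$ onto $\varphi$, divide by $2t$, and let $t\to0$. We obtain $\int u_h\,\A\varphi\,dP=\int(h-\bar h)\varphi\,dP$. Since $\nabla u_h$ is Lipschitz, integration by parts shows that \eqref{stein} holds almost everywhere. Then $\Delta u_h$ is locally Lipschitz, so $u_h\in C^2$ by interior Schauder regularity, and \eqref{stein} holds everywhere.\qed

\section{Proof of Theorem~\ref{lower}}

We keep the normalization and notation of Section~\ref{sec:upper}. Taking a product with independent standard normal coordinates reduces the problem to $d=2$. Each asserted lower bound is a sum of two terms, so it suffices to give a separate example for each term.

\subsection{Gaussian examples}\label{sec:gauss}

The standard normal density is admissible. For it, $P_tf(x)=\E[f(e^{-t}x+\varsigma_tG)]$, where $G$ is standard normal and $\varsigma_t^2=1-e^{-2t}$.

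Let $\omega=\min(1,m_2/m_1)$ and $h(x)=m_1\cos(\omega x_1)/(2\omega)$. Then $M_i(h)\le m_i$ for $i=1,2,3$, where the case $i=3$ uses $m_2^2\le2m_1m_3$. Moreover,
\[
\partial_1^2u_h(0)=m_1\omega\int_0^\infty e^{-2t-\omega^2\varsigma_t^2/2}\,dt\ge\frac{\min(m_1,m_2)}{2\sqrt e}.
\]

For the third derivative we use a variant of Rai\v c's example \cite{Raic}. In polar coordinates, let $h_0=\frac13r\cos3\vartheta$. This function is $1$-Lipschitz and positively homogeneous of degree one. With $H(z)=z^3-3z$, we have $\E[h_0(G)H(G_1)]=\E|G|^4/24=\frac13$. Gaussian integration by parts therefore gives
\begin{equation}\label{h0}
\partial_1^3P_th_0(0)=\frac{e^{-3t}}{3\varsigma_t^2},\qquad M_2(P_th_0)\le\frac{e^{-2t}}{\varsigma_t},\qquad M_3(P_th_0)\le\frac{\sqrt2\,e^{-3t}}{\varsigma_t^2}.
\end{equation}
The last two quantities are at most $1/t$ for $t\le1$.

Let $\mu=\min(m_2\sqrt T,m_3T)$, and suppose that $\mu<\infty$; the other case follows by a monotone limit. Put $\beta=\min(m_1,\mu)$, $\eps=\beta/\mu$ and $h=\beta P_\eps h_0$. Then $M_1(h)\le m_1$ and $M_2(h),M_3(h)\le\mu\le\min(m_2,m_3)$. By \eqref{h0} and \eqref{closed},
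\[
|\partial_1^3u_h(0)|=\frac{2\beta}3\int_\eps^\infty\frac{e^{-3t}}{\varsigma_t^2}\,dt\ge c\beta\Big(1+\log\frac1\eps\Big)\ge\frac c2\,\Gamma(m_1,m_2,m_3).
\]

\begin{proof}[Proof of the converse in Corollary~\ref{wass}]
The function
\[
f_t(y)=e^{-3t}\varsigma_t^{-5}H(y_1/\varsigma_t)\exp\big(-e^{-2t}|y|^2/(2\varsigma_t^2)\big)
\]
satisfies $\E_P[f_tg]=\partial_1^3P_tg(0)$ for every $g$ of polynomial growth. In particular, $\E_P[f_t]=0$. Also $|f_t|\le Ct^{-5/2}$ for $t\le1$. Hence, for small $\eps$,
\[
dQ=\Big(1+\eps^2\int_\eps^1f_t\,dt\Big)dP
\]
defines a probability measure. For $u$ in the set defining $\cS$,
\[
|\E_Q[\A u]|=\tfrac12\eps^2\,|\partial_1^3P_1u(0)-\partial_1^3P_\eps u(0)|\le\eps^2,
\]
so $\cS(Q)\le\eps^2$. On the other hand, \eqref{h0} gives $\E_Q[h_0]-\E_P[h_0]\ge c\,\eps^2\log(1/\eps)$. Thus $Q\ne P$, and $\cS(Q)>0$ by the first part of the corollary. The claim follows because $s\log(1/s)$ is increasing near zero.
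\end{proof}

\subsection{Using one coordinate as a clock}

Started far from the origin, a Gaussian coordinate decays almost deterministically. It can therefore serve as a clock, which lets a fixed planar potential imitate a time-dependent potential on the line.

Let $q(s,x)$ be smooth on $\R^2$ with bounded derivatives of all orders. Suppose that it vanishes for $s$ outside a compact subset of $(0,1)$, and that
\begin{equation}\label{q}
0\le q\le\ell_2/2,\qquad|\partial_xq|\le\ell_3/2,\qquad|\partial_x^2q|\le\ell_4/2.
\end{equation}
Put $b(s,x)=\int_0^xq(s,z)\,dz$, and define
\[
dY^x_t=-\big(Y^x_t+b(t,Y^x_t)\big)dt+\sqrt2\,dW_t,\quad Y^x_0=x,\qquad U(x)=\int_0^\infty\E[Y^x_t-Y^0_t]\,dt.
\]

\begin{lemma}[Clock construction]\label{clock}
For $j=2,3$, we have $\Phi_j\ge2m_1M_j(U)$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For large $R$, define
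\begin{align*}
\Psi_R(s,x)&=\chi(x/R)\int_0^x(x-z)\,q(s,z)\,\chi(z/\sqrt R)\,dz,\\
V_R(x,y)&=\tfrac12(1+R^{-1/4})(x^2+y^2)+\Psi_R(\log(R/y),x),
\end{align*}
where the last term is zero for $y\le0$. That term is supported in $R/e<y<R$, so each $y$-derivative gains a factor $O(1/R)$. Uniformly in $(s,x)$, for each $i\ge0$ and $j\ge2$,
\[
\partial_s^i\Psi_R=O(R^{3/2}),\quad\partial_s^i\partial_x\Psi_R=O(R^{1/2}),\quad\partial_s^i\partial_x^j\Psi_R=\chi(x/\sqrt R)\,\partial_s^i\partial_x^{j-2}q+O(R^{-1/2}).
\]
So every derivative of the last term of order $2$, $3$ or $4$ that involves $y$ is $O(R^{-1/2})$. With \eqref{q}, this shows that $p_R\propto e^{-V_R}$ is admissible for large $R$.

Start the Langevin diffusion $(X^{(1)},X^{(2)})$ for $V_R$ at $(x,R)$, using the same noise for all $R$ and with $W$ driving the first coordinate. The drift of $X^{(2)}$ is $-(1+R^{-1/4})X^{(2)}+O(R^{1/2})$. Hence, almost surely, $\log(R/X^{(2)}_t)\to t$ locally uniformly in $t$ as $R\to\infty$. The function $\partial_x\Psi_R$ is Lipschitz in $x$, uniformly in $R$, and it equals $b$ for $|x|\le\sqrt R$. Gr\"onwall's inequality then gives $X^{(1)}_t\to Y^x_t$ almost surely.

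The processes started at $(x,R)$ and $(0,R)$ are within $e^{-t}|x|$ of each other at time $t$. For $h(x,y)=m_1x$ and the target $p_R$, dominated convergence therefore yields
\[
u_h(0,R)-u_h(x,R)\to2m_1U(x).
\]
The lemma follows from the lower semicontinuity of $M_j$.
\end{proof}

We apply the lemma with
\[
q(s,x)=\phi(s)\big(1-e^{-\omega(s)^2x^2/2}\big).
\]
Here $\phi\ge0$ is smooth and compactly supported in $(0,T)$, and $\omega>0$ is smooth on $(0,T)$. We require
\begin{equation}\label{phi}
\phi\le\ell_2/2,\qquad\phi\,\omega\le\ell_3/2,\qquad\phi\,\omega^2\le\ell_4/2,\qquad\int\phi\le1.
\end{equation}
The first three conditions imply \eqref{q}.

\begin{lemma}[Curvature of the limit]\label{curv}
We have $U\in C^2$ and $U''(0)=0$. If $x>0$ and $\omega(s)^2(x^2+6s)\le\frac18$ on the support of $\phi$, then
\[
-U''(x)\ge\frac{x}{16e^4}\int_0^T\phi(s)\,\omega(s)^2\,ds.
\]
\end{lemma}

\begin{proof}
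Write $Y=Y^x$. Its derivative in $x$ is $K_t=\exp\big(-t-\int_0^tq(s,Y_s)\,ds\big)$, which lies in $[e^{-t-1},e^{-t}]$. Differentiating once more gives
\[
-U''(x)=\int_0^T\E\Big[\partial_xq(s,Y_s)\,K_s\int_s^\infty K_t\,dt\Big]ds.
\]
Let $\tau$ be the first time at which $Y$ is zero. The drift is odd, so changing the sign of $Y$ after $\tau$ preserves its law. This change leaves $K$ fixed and reverses the sign of $\partial_xq(s,Y_s)$ on $\{\tau\le s\}$. That event therefore contributes nothing, and in particular $U''(0)=0$.

Let $x>0$. On $\{\tau>s\}$ we have $\partial_xq(s,Y_s)\ge0$ and $K_s\int_s^\infty K_t\,dt\ge e^{-4}$. For $y\ge0$ we have $\partial_xq(s,y)\ge\phi\omega^2(y-\omega^2y^3/2)$. With $\bar Y_s=Y_{s\wedge\tau}$, it follows that
\[
-U''(x)\ge e^{-4}\int_0^T\phi\,\omega^2\Big(\E[\bar Y_s]-\tfrac12\omega^2\E[\bar Y_s^3]\Big)ds.
\]
At $y\ge0$ the drift lies between $-(1+\phi(s))y$ and $0$. For $s\le1$, It\^o's formula thus gives $e^{-2}x\le\E[\bar Y_s]\le x$ and $\E[\bar Y_s^3]\le x^3+6sx$. The expression in parentheses is therefore at least $(e^{-2}-\frac1{16})x\ge x/16$.
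\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

After Section~\ref{sec:gauss}, it remains to show that $\Phi_2\ge c\,\Theta m_1$ and $\Phi_3\ge c\,\gamma m_1$.

\paragraph{The second-order factor}
We take $\omega$ constant and let $\phi$ increase to a constant $\phi_0$ on $(0,T)$. Choose
\[
(\phi_0,\omega)=\Big(\frac\Lambda2,\frac{\sqrt\Lambda}8\Big)\ \text{ if }T<1,\qquad
(\phi_0,\omega)=\Big(\frac\lambda2,\frac\Theta{8\lambda}\Big)\ \text{ if }T=1,
\]
where $\lambda=\min(1,\ell_2)$. In the first case $\Lambda=\min(\ell_2,\ell_3^{2/3},\ell_4^{1/2})$, and in the second $\Theta=\min(\lambda,\ell_3,\sqrt{\ell_4\lambda})$. In both cases \eqref{phi} holds, $\omega^2T\le\frac1{64}$, and $\phi_0\,\omega T\ge\Theta/16$. Lemma~\ref{curv} applies at $x=1/(8\omega)$ and gives $M_2(U)\ge c\,\omega\int\phi$. Lemma~\ref{clock} now yields $\Phi_2\ge c\,\Theta m_1$.

\paragraph{The third-order factor}
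Take $\omega(s)=1/(8\sqrt s)$ and any $\phi$ with $\phi(s)\le a(s)/2$. Then \eqref{phi} holds by the definition of $a(s)$ and by \eqref{aT}. Since $6s\,\omega(s)^2<\frac18$ and $\phi$ vanishes near zero, Lemma~\ref{curv} applies for all small $x>0$. Hence
\[
M_3(U)\ge\frac{|U''(x)-U''(0)|}x\ge c\int_0^T\frac{\phi(s)}s\,ds.
\]
Letting $\phi$ increase to $a(\cdot)/2$ and applying Lemma~\ref{clock} gives $\Phi_3\ge c\,\gamma m_1$, including when $\gamma=\infty$.\qed

\section{Beyond strong log-concavity}\label{sec:beyond}

The short-time estimates need only a lower bound on $\nabla^2V$. They therefore combine with the Wasserstein decay condition of \cite{GDVM} and give Langevin Stein factors that are polynomial in the smoothness constants.

\begin{theorem}[Stein factors from Wasserstein decay]
Suppose that $P$ has a finite second moment, that $\log p(x)-k|x|^2/2$ is concave for some $k>0$, and that $M_j(\log p)\le L_j$ for $j=2,3,4$, with at least one $L_j$ finite. Suppose also that $M_1(\E[f(Z_{t,\cdot})])\le r(t)M_1(f)$ for all Lipschitz $f$, where $r$ is integrable. Define $\Lambda$ and $\Gamma$ with $L_2+k$ in place of $L_2-k$, and put $s_r=1/\Lambda+\int_0^\infty r(t)\,dt$. Then, for nonconstant Lipschitz $h$, the function $u_h$ solves \eqref{stein} and satisfies
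\begin{align*}
M_2(u_h)&\le Cs_r\sqrt\Lambda\,M_1(h),\\
M_3(u_h)&\le C\,\Gamma\big(M_1(h),M_2(h),M_3(h)\big)+Cs_r\big(\Lambda+\Gamma(L_2+k,L_3,L_4)\big)M_1(h).
\end{align*}
\end{theorem}

\begin{proof}
Rescale so that $k=1$, and now put $B=\nabla^2V+I$ and $\ell_2=L_2+1$. Then $0\preceq B\preceq\ell_2I$, and \eqref{aT} and \eqref{glaeser} are unchanged. In \eqref{linear}, $I+B$ becomes $B-I$, so for $t\le1$ the right side of \eqref{energy} gains a factor $e$. In \eqref{contract} and \eqref{duhamel}, the decaying exponentials become growing ones.

Consequently, the mollification argument and the proofs of Lemmas~\ref{flow}--\ref{third} go through for $t\le1$, with every upper bound on a derivative multiplied by a universal constant. The decay hypothesis shows that $u_h$ exists and that $I_1\le s_rm_1$. Taking $\tau=T$ in \eqref{split} gives
\[
I_2\le C\sqrt T\,m_1+CI_1/\sqrt T,\qquad I_3\le C\,\Gamma_h+C\gamma Tm_1+C(1/T+\gamma)I_1.
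\]
Since $T\le s_r$, these are the stated bounds. The Stein equation is verified as before.
\end{proof}

\end{document}
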